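\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\seq}{seq}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\dn}{{\downarrow}}
\newcommand{\mo}{\vartriangleleft}
\newcommand{\res}{{\restriction}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}

\title{The Consistency Strength of Large Covering Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{covering number}, $\cov(\kappa)$, is the cofinality of the countable subsets of $\kappa$ under inclusion. Suppose no inner model has a cardinal $\alpha$ of Mitchell order $\alpha^{++}$. Gitik proved that then $\cov(\kappa)=\kappa^+$ for every $\kappa$ of countable cofinality \emph{above the continuum}. We remove the restriction, by showing that Shelah's Strong Hypothesis holds: $\pp(\kappa)=\kappa^+$ for every singular $\kappa$. Hence the failure of the Strong Hypothesis, and the inequality $\cov(\aleph_\omega)>\aleph_{\omega+1}$, are each equiconsistent with $o(\alpha)=\alpha^{++}$. This answers a question of Gartside and Gilton.

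We also answer their questions on the $k$-ness numbers of separable metrizable spaces with a fixed compact covering number. There can be uncountably many such values, and the values need not form an interval.
\end{abstract}

\section{Introduction}

Let $M$ be an uncountable set of reals. One expects that about $|M|$ convergent sequences will be enough to determine its topology, once allowance is made for the bounding number, $\bb$. Gartside and Gilton \cite{GG} showed that whether this is so is a matter of singular cardinal combinatorics. Unless $M$ is locally small, the least number of sequences needed is $\seq(M)=\cov(|M|)\cdot\bb$, where $\cov(\kappa)$ is the cofinality of $([\kappa]^\omega,\subseteq)$. Similarly, if $M$ is not $\sigma$-compact, then the least number, $k(M)$, of compact sets generating the topology lies between $kc(M)\cdot\bb$ and $\cov(kc(M))\cdot\bb$. Here $kc(M)$ is the least size of a compact cover. Large cardinals give models in which $\cov(\kappa)>\kappa^+$ for some $\kappa<\cc$. \emph{Which large cardinals are necessary?}

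Above the continuum the answer is known. Building on work of Mitchell \cite{MitchellSCH}, Shelah and Woodin, Gitik \cite{GitikNeg,GitikStrength} proved that the failure of the Singular Cardinal Hypothesis is equiconsistent with a measurable cardinal $\alpha$ of Mitchell order $o(\alpha)=\alpha^{++}$. That hypothesis concerns $\kappa^{\cf\kappa}$, and says nothing about $\kappa<\cc$. Its counterpart in \textsc{PCF} theory, which has content at every singular cardinal, is \emph{Shelah's Strong Hypothesis}, \textsc{SSH}: $\pp(\kappa)=\kappa^+$ for all singular $\kappa$. Gitik's lower bound is sometimes quoted for \textsc{SSH}. However, as is stressed in \cite{GG}, his theorem assumes $\cc<\kappa$, and so misses all the cardinals relevant to sets of reals. Question~1 of \cite{GG} asks whether this assumption can be dropped, at $\aleph_\omega$ or in general. It is reported there that Gitik expects that it can. We prove this.

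\begin{main}
If no inner model has a cardinal $\alpha$ with $o(\alpha)=\alpha^{++}$, then \textsc{SSH} holds. In particular, whatever the size of the continuum, $\cov(\kappa)=\kappa^+$ for every uncountable $\kappa$ of countable cofinality.
\end{main}

By \cite{GitikNeg} the hypothesis is optimal. So we obtain the exact consistency strength of the failure of \textsc{SSH}, and of $\cov(\aleph_\omega)>\aleph_{\omega+1}$.

The overall plan is Gitik's (see also \cite{GM,MitchellCov}). Most members of a scale of length $\kappa^{++}$ are sequences of indiscernibles over the core model. Their Mitchell orders give a second scale, on smaller cardinals, and one aims for an infinite descent. The analysis of indiscernibles in \cite{GM}, for example, takes place in elementary substructures of size less than $\kappa$ that are closed under $\omega$-sequences. When $\kappa<\cc$ there are no such structures, and a countable set has too many subsets for the usual counting arguments.

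We replace closure in three steps. First, Lemma~\ref{l:reflect} compares the covering lemma at $\kappa$ with the covering lemma at each of $\aleph_1$ many indiscernibles. It is our only tool for comparing Mitchell orders. Second, in Section~\ref{ssec:cof} we compare the cofinalities of exact upper bounds of the two scales. This needs sets of indiscernibles that are as rich as possible, and we find them by a chain argument of length $\omega_2$. Third, in Section~\ref{ssec:descent} a chain of length $\omega_1$ turns a descent modulo bounded sets into a true descent. Of Mitchell's covering lemma we use only the existence of a system of indiscernibles.

Section~\ref{sec:gen} returns to topology. Gartside and Gilton ask whether the set $\{k(M):kc(M)=\kappa\}$ can be uncountable, and whether it can be a proper subset of $[\kappa\cdot\bb,\cov(\kappa)\cdot\bb]$. Their examples with three or more values depend on conjectures that would separate $\cov$ from $\pp$. We answer both questions positively, using standard large cardinals and no conjectures. By the Main Theorem, having three values, and omitting a value, each have exactly the strength of $o(\alpha)=\alpha^{++}$.

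\section{Preliminaries}

Let $s$ be a limit ordinal and $Z\subseteq s$. We say something holds \emph{for large} $\nu\in Z$ if the exceptions are bounded in $s$. For functions defined on unbounded subsets of a singular cardinal $\kappa$, write $f<^*g$ if $f(a)<g(a)$ for large $a$ in the common domain. We say $f$ \emph{tends to $\kappa$} if for each $\eta<\kappa$ we have $f(a)>\eta$ for large $a$. Cardinalities and cofinalities are computed in $V$ unless we say otherwise.

\subsection{\textsc{PCF} Theory}

\paragraph{Pseudopowers and Generators}
For singular $\mu$, the \emph{pseudopower} $\pp(\mu)$ is the supremum of the cardinals $\cf(\prod A/D)$, where $A$ is a set of $\cf\mu$ regular cardinals unbounded in $\mu$, and $D$ is an ultrafilter on $A$ containing no bounded set. We need the following results of Shelah \cite{ShelahCA}.

\begin{enumerate}[noitemsep,topsep=2pt]
\item[(P1)] Every regular $\theta$ with $\mu<\theta<\pp(\mu)$ has the form $\cf(\prod A/D)$ for such $A$ and $D$. So does $\pp(\mu)$, if it is a successor cardinal \cite[II.2.3]{ShelahCA}.
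\item[(P2)] The least $\mu$ with $\pp(\mu)>\mu^+$, if there is one, has countable cofinality \cite[II.2.4]{ShelahCA}.
\item[(P3)] Under \textsc{SSH}, for uncountable $\mu$, $\cov(\mu)=\mu^+$ if $\cf\mu=\omega$, and $\cov(\mu)=\mu$ otherwise (\cite[IX, \S5]{ShelahCA}; see also \cite{Matet}).
\item[(P4)] Let $B$ be a set of regular cardinals with $|B|<\min B$. The cofinality of $\prod B$, ordered pointwise, is $\max\pcf(B)$. There are \emph{generators} $B_\theta\subseteq B$, for $\theta\in\pcf(B)$, such that $\cf(\prod B/D)$ is always the least $\theta$ with $B_\theta\in D$. The product $\prod B_\theta$ has true cofinality $\theta$ modulo the ideal $J_{<\theta}=\{c\subseteq B:\pcf(c)\subseteq\theta\}$ (see \cite{AM}).
\end{enumerate}
Put $B_\theta=\emptyset$ if $\theta\notin\pcf(B)$. A \emph{scale} on $A$ is a sequence that is increasing and cofinal in $\prod A$ modulo bounded sets.

\begin{lem}\label{l:generator}
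Let $\mu$ be singular, and let $B\subseteq\mu$ be as in (P4). Suppose $\theta$ is the least member of $\pcf(B)$ above $\mu^+$, and put $c=B_\theta\setminus B_{\mu^+}$. Then $\theta\in\pcf(c)$. A set $A\subseteq B$ that is unbounded in $\mu$ carries a scale of length $\theta$ if and only if $A\setminus c$ is bounded.
\end{lem}
\begin{proof}
Every ultrafilter with cofinality $\theta$ contains $c$. This gives the first assertion and the `only if'. A subset of $c$ that lies in $J_{<\theta}$ has its largest possible cofinality below $\mu$, and so is bounded. Now the `if' follows from (P4).
\end{proof}

\paragraph{The Least Counterexample}
For the rest of this subsection suppose \textsc{SSH} fails. Let $\kappa$ be least with $\pp(\kappa)>\kappa^+$, so $\cf\kappa=\omega$, and let $\lambda=\kappa^{++}$. Call a set \emph{small} if it consists of at most $\aleph_1$ regular cardinals from $[\aleph_2,\kappa)$. Call it \emph{full} if, in addition, it is unbounded in $\kappa$ and carries a scale of length $\lambda$.

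\begin{lem}\label{l:product}
Let $\tau<\kappa$ be regular. If $|I|\le\aleph_1$ and $\aleph_2\le\cf v_i\le\tau$ for all $i\in I$, then $\prod_{i\in I}v_i$ has a pointwise cofinal subset of size at most $\tau$.
\end{lem}
\begin{proof}
Let $B=\{\cf v_i:i\in I\}$. It suffices to show that $\max\pcf(B)\le\tau$. If not then, as $B\cap\tau$ is bounded in $\tau$, there is a least cardinal $\mu<\tau$ with $\max\pcf(B\cap\mu)>\mu^+$. By minimality $B\cap\mu$ is unbounded in $\mu$, so $\mu$ is singular, and bounded subsets of $B\cap\mu$ have all their possible cofinalities below $\mu$. Hence the set $c$ given by Lemma~\ref{l:generator} for $B\cap\mu$ is unbounded. A cofinal subset of $c$ of size $\cf\mu$ shows that $\pp(\mu)>\mu^+$, contrary to the choice of $\kappa$.
\end{proof}

\begin{lem}\label{l:full}
There is a countable full set. Unbounded subsets of full sets are full. If a small set $B$ has a full subset, then it has a full subset $B^\sharp$ which contains every other one modulo a bounded set.
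\end{lem}
\begin{proof}
By (P1) there is a countable small set $B$ with $\lambda\in\pcf(B)$. For any small $B$ with $\lambda\in\pcf(B)$, the set $B^\sharp=B_\lambda\setminus B_{\kappa^+}$ is unbounded by Lemma~\ref{l:product}. Now apply Lemma~\ref{l:generator}.
\end{proof}

\paragraph{Exact Upper Bounds}
A function $u$ is an \emph{exact upper bound} of a $<^*$-increasing sequence if it is a $<^*$-upper bound, and every $g<^*u$ is $<^*$ some term of the sequence. Exact upper bounds are unique modulo bounded sets, and they remain exact when restricted to an unbounded set. The next lemma is standard, and needs no assumption on cardinal arithmetic.

\begin{lem}\label{l:eub}
Let $A$ be small and unbounded in $\kappa$, and let $\vec g=\langle g_\delta:\delta<\lambda\rangle$ be a $<^*$-increasing sequence of ordinal valued functions on $A$. Then $\vec g$ has an exact upper bound $u$ such that $\cf u(a)$ tends to $\kappa$. Further, for all $\delta$ in some club of $\lambda$:
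\begin{enumerate}[noitemsep,topsep=2pt]
\item[(i)] if $\cf\delta=\kappa^+$, then $\vec g\res\delta$ has an exact upper bound $u$ such that $\cf u(a)$ tends to $\kappa$;
\item[(ii)] if $|A|<\cf\delta<\kappa$, then $\vec g\res\delta$ has an exact upper bound all of whose values have cofinality $\cf\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
As $\lambda$ is the successor of the regular cardinal $\kappa^+$, the set $\{\delta<\lambda:\cf\delta<\kappa\}$ is in the approachability ideal \cite{Shelah351}. So almost all points as in (ii) are good, which is (ii). Hence $\lambda$, and almost every $\delta$ of cofinality $\kappa^+$, has below it stationarily many good points of each regular cofinality $\tau\in(|A|,\kappa)$. By Shelah's trichotomy theorem this yields an exact upper bound with $\cf u(a)\ge\tau$ for large $a$. See \cite{Cummings} or \cite[\S2]{AM}.
\end{proof}

\subsection{The Core Model}\label{ssec:core}

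Throughout this subsection $\kappa$ is a singular cardinal, and no inner model has a cardinal $\alpha$ with $o(\alpha)=\alpha^{++}$.

\paragraph{The Covering Lemma}
Let $K$ be Mitchell's core model for sequences of measures \cite{MitchellCov}. By a \emph{measure} we mean a normal ultrafilter in the sense of $K$. The model $K$ satisfies \textsc{GCH}. The measures on a cardinal $\alpha$ are well ordered by the Mitchell order, where $W\mo U$ if $W\in\mathrm{Ult}(K,U)$, and the order type is less than $(\alpha^{++})^K$. Write $o(U)$ for the position of $U$ in this order.

We use the following part of Mitchell's covering lemma \cite[Theorem~4.19]{MitchellCov}, which is also reproduced as \cite[Theorem~41]{BGH}.

\begin{thm}[Mitchell]\label{th:mitchell}
Let $s$ be a limit cardinal of $K$, and let $x\subseteq s$ satisfy $|x|+\aleph_1<|s|$. Then there are $X$ with $x\subseteq X\subseteq s$, a set $C\subseteq X$, a function $h\in K$, and for each $\nu\in C$ a measure $W_\nu$ on some $\alpha_\nu\in(\nu,s]$, such that:
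\begin{enumerate}[noitemsep,topsep=2pt]
\item[(a)] every large $\nu\in X\setminus C$ is a value of $h$ at a finite tuple from $X\cap\nu$;
\item[(b)] for $\nu\in C$, the index of $W_\nu$ on the measure sequence of $K$ is a value of $h$ at a finite tuple from $\nu$;
\item[(c)] for every function $g\in K$ there is a finite set $d$ of ordinals with this property: if $\nu\in C$, $\nu>\sup(d\cap\alpha_\nu)$, and $B\in W_\nu$ is a value of $g$ at a finite tuple from $\nu$, then $\nu\in B$.
\end{enumerate}
\end{thm}

In Mitchell's terminology, $X$ comes from an elementary substructure that does not contain all of $s$, and $C$ is the union of an $h$-coherent system of indiscernibles. Clause (b) is part of $h$-coherence, and (c) is the definition of such a system, with tuples coded by ordinals. Unlike the covering lemma for extenders in \cite{GM}, this theorem does not require the substructure to be countably closed.

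\paragraph{Hulls and Generic Sets}
Fix a regular $\Theta>\kappa^{++}$. Let $\mathcal K$ be the structure $H_\Theta^K$, with the measure sequence and the canonical well order of $K$. Its elements are called \emph{parameters}. For a parameter $p$ let $H_p(\nu)$ be the set of elements definable in $\mathcal K$ from $p$ and ordinals below $\nu$. We say $q$ \emph{extends} $p$ if $p\in H_q(0)$. Any finitely many parameters have a common extension.

Let $s\le\kappa$ be a limit cardinal of $K$. Let $O_s$ consist of the subsets of $s$ in $K$, which include the ordinals $\le s$, together with the measures on cardinals $\le s$. A \emph{table on $s$} is a function $h\in K$ from $\omega\times s^{<\omega}$ to $O_s$. We write $h[\nu]$ for the image of $\omega\times\nu^{<\omega}$. By \textsc{GCH} and the bound on Mitchell orders,
\begin{equation}\label{eq:tables}
K\models\text{there are exactly $s^+$ tables on $s$.}
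\end{equation}
Listing the values of the Skolem terms gives, for each parameter $p$, a table $p^s$ with $p^s[\nu]=H_p(\nu)\cap O_s$ for all $\nu\le s$.

Call $\nu$ \emph{$p$-indiscernible} if there is a measure $U\in H_p(\nu)$, on some $\alpha>\nu$, such that $\nu$ belongs to every member of $U\cap H_p(\nu)$. Then $\nu$ is inaccessible in $K$, and $H_p(\nu)\cap\alpha=\nu$. So $\alpha$ is the least ordinal in $H_p(\nu)\setminus\nu$. Two distinct measures on $\alpha$ in $H_p(\nu)$ are separated by a set in $H_p(\nu)$, so $U$ is unique. We denote it by $U_p(\nu)$.

Let $Z\subseteq s$, and to each large $\nu\in Z$ assign a measure $W_\nu$ on a cardinal in $(\nu,s]$. We say $Z$ is \emph{generic at $s$}, with this assignment and with \emph{witness} $p$, if for every $q$ extending $p$,
\[
\text{large $\nu\in Z$ are $q$-indiscernible, with $U_q(\nu)=W_\nu$.}
\]
Subsets of generic sets are generic. By passing to a common extension of two witnesses, we see that the assignment is unique modulo a bounded set. If $p$ is a witness then so is the table $p^s$, because $W_\nu\in p^s[\nu]$ for large $\nu\in Z$.

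\begin{lem}\label{l:cover}
Let $s\le\kappa$ be a limit cardinal of $K$, and let $x\subseteq s$ satisfy $|x|+\aleph_1<|s|$. There are $X$ with $x\subseteq X\subseteq s$, and a set $C\subseteq X$ generic at $s$ with a witness $p$, such that every large $\nu\in X\setminus C$ is definable in $\mathcal K$ from $p$ and members of $X\cap\nu$. Every subset of $x$ that is generic at $s$ is contained in $C$ modulo a bounded set.
\end{lem}
\begin{proof}
Take $X$, $C$ and $h$ from Theorem~\ref{th:mitchell}, and let $p$ be the relevant part of $h$. Given $q$ extending $p$, apply (c) to $q^s$, and note that $d\cap s$ is bounded in $s$. For the last assertion, large members $\nu$ of a generic set satisfy $\nu\notin H_p(\nu)$.
\end{proof}

\paragraph{Reflection to an Indiscernible}
Suppose $t$ is $q$-indiscernible, and $U=U_q(t)$ is a measure on $\alpha\le\kappa$. A subset of $\alpha$ in $H_q(t)$ belongs to $U$ exactly when it contains $t$. So if $z=[F]_U$, where $F\in H_q(t)$, we may define $z\dn t=F(t)$. By {\L}o\'s's theorem we have the following.
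\begin{enumerate}[noitemsep,topsep=2pt]
\item[(R1)] If $z\dn t$ is an ordinal below $t$, then $z=z\dn t$.
\item[(R2)] $z\dn t$ is a measure on $t$ if and only if $z$ is a measure on $\alpha$. In that case $z\mo U$.
\item[(R3)] If $W\mo U$ is a measure on $\alpha$ and $W\in H_q(t)$, then $W\dn t$ is defined, and $B\cap t\in W\dn t$ for every $B\in W\cap H_q(t)$.
\end{enumerate}
The value $W\dn t$ does not change if $q$ is replaced by an extension for which $t$ is indiscernible with the same measure.

\begin{lem}\label{l:lift}
With $t,q,U,\alpha$ as above, suppose $Z$ is generic at $t$ with an assignment $\nu\mapsto W_\nu\dn t$, where $W_\nu\mo U$ is a measure on $\alpha$ and $W_\nu\in H_q(\nu)$. Then large $\nu\in Z$ are $q$-indiscernible, with $U_q(\nu)=W_\nu$.
\end{lem}
\begin{proof}
Define a table $g$ on $t$ by $g(e)=q^\kappa(e)\cap t$. If $B\in W_\nu\cap H_q(\nu)$ then $B\cap t\in(W_\nu\dn t)\cap g[\nu]$, by (R3). By genericity, each large $\nu\in Z$ belongs to every set in $(W_\nu\dn t)\cap g[\nu]$.
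\end{proof}

The next lemma goes in the other direction, and treats many indiscernibles at once.

\begin{lem}\label{l:reflect}
Let $|J|\le\aleph_1$. Suppose $\{t_j:j\in J\}$ is generic at $\kappa$, with $t_j$ assigned the measure $U_j$ on $\alpha_j$. Let $x_j\subseteq t_j$ satisfy $|x_j|+\aleph_1<|t_j|$. Then every parameter has an extension $q$ such that the following hold whenever $t_j$ is large in $\kappa$. Here
\[
y_j=\{\nu\in x_j:\nu\text{ is $q$-indiscernible and $U_q(\nu)$ is a measure on }\alpha_j\}.
\]
\begin{enumerate}[noitemsep,topsep=2pt]
\item[(i)] $t_j$ is $q$-indiscernible, with $U_q(t_j)=U_j$.
\item[(ii)] $U_q(\nu)\mo U_j$ for all $\nu\in y_j$ that are large in $t_j$.
\item[(iii)] $y_j$ is generic at $t_j$, with the assignment $\nu\mapsto U_q(\nu)\dn t_j$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume each $t_j$ is inaccessible in $K$. Apply Lemma~\ref{l:cover} at $t_j$ to $x_j$. This gives a set $C_j$ generic at $t_j$, with an assignment $\nu\mapsto W^j_\nu$, and a table $h_j$ on $t_j$, such that for large $\nu\in x_j$,
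\begin{equation}\label{eq:dich}
\nu\in h_j[\nu],\qquad\text{or}\qquad \nu\in C_j\text{ and }W^j_\nu\in h_j[\nu].
\end{equation}
By \eqref{eq:tables}, $h_j$ is definable from $t_j$ and an ordinal $\eta_j<(t_j^+)^K$. Now apply Lemma~\ref{l:cover} at $\kappa$ to $\{\eta_j:j\in J\}$, obtaining $X$, $C$ and a witness $r$. Large members of $C$ are inaccessible in $K$, so if $t_j$ is large then $C$ misses the interval $(t_j,(t_j^+)^K)$. By induction, every member of $X$ in that interval lies in $H_r(t_j+1)$. Hence $h_j\in H_r(t_j+1)$.

Let $q$ extend $r$, the given parameter, and a witness for $\{t_j:j\in J\}$. Fix $j$ with $t_j$ so large that (i) holds and $h_j\in H_q(t_j+1)$, and drop the index $j$. Write $h=F(t)$, where $F\in H_q(t)$ is a function on $\alpha$. Put $h^*=[F]_U$, and choose $\xi<t$ with $h^*\in H_q(\xi)$. Note that $h^*(e)\dn t=h(e)$ for all $e\in\omega\times t^{<\omega}$.

Let $\nu\in y$ be above $\xi$ and satisfy \eqref{eq:dich}. Then $H_q(\nu)\cap\alpha=\nu$, and $h^*(e)\in H_q(\nu)$ for all $e\in\omega\times\nu^{<\omega}$. If $\nu=h(e)$ for such an $e$, then (R1) gives $\nu=h^*(e)\in H_q(\nu)$, which is false. So the second alternative of \eqref{eq:dich} holds, say $W_\nu=h(e)$. If $W_\nu$ were a measure on some $\beta\in(\nu,t)$, then (R1), applied to $\bigcup h^*(e)$, would put $\beta$ in $H_q(\nu)$. So $W_\nu$ is a measure on $t$. By (R2), $W^*_\nu=h^*(e)$ is a measure on $\alpha$, and
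\[
W_\nu^*\mo U,\qquad W_\nu^*\in H_q(\nu),\qquad W_\nu^*\dn t=W_\nu .
\]
By Lemma~\ref{l:lift}, $U_q(\nu)=W_\nu^*$ for large $\nu\in y$. This gives (ii) and (iii).
\end{proof}

\section{The Strength of the Strong Hypothesis}

In this section we prove the Main Theorem. Assume no inner model has a cardinal $\alpha$ with $o(\alpha)=\alpha^{++}$. Suppose, for a contradiction, that $\kappa$ is least with $\pp(\kappa)>\kappa^+$, and let $\lambda=\kappa^{++}$. The first two subsections establish the following step of a descent.

\begin{prop}\label{pr:step}
Let $A$ be a countable full set. There are a countable full set $A'$ and a function $\sigma$ tending to $\kappa$, with $\sigma(a)\in A'\cap a$ for large $a\in A$, that have the following property. Let $\vec f$ and $\vec f'$ be scales of length $\lambda$ on $A$ and $A'$. Then for all $\delta$ of cofinality $\kappa^+$ in some club of $\lambda$, the exact upper bounds $u$ of $\vec f\res\delta$ and $u'$ of $\vec f'\res\delta$ satisfy
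\[
\cf u(a)\le\cf u'(\sigma(a))\quad\text{for large }a\in A.
\]
\end{prop}

Any two scales on $A$ have the same exact upper bounds on a club, so we may choose $\vec f$. Fix $A$ and a scale $\vec f=\langle f_\delta:\delta<\lambda\rangle$ such that $f_0$ tends to $\kappa$, and $f_\delta$ is an exact upper bound of $\vec f\res\delta$ whenever there is one. We will freely discard bounded parts of $A$.

\subsection{Mitchell Orders Along a Scale}

\paragraph{The Scale Consists of Indiscernibles}
Let $p$ be a table on $\kappa$ and $\varepsilon<\lambda$. The function $a\mapsto\sup(H_p(f_\varepsilon(a))\cap a)$ is in $\prod A$. By \eqref{eq:tables} there are at most $\kappa^+$ tables on $\kappa$. So for club many $\delta$, all these functions with $\varepsilon<\delta$ are $<^*f_\delta$. Let $S_0$ be the set of points of cofinality $\omega_1$ that are in this club and in the club of Lemma~\ref{l:eub}.

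Let $\delta\in S_0$. Then $f_\delta$ is an exact upper bound, and $\cf f_\delta(a)=\omega_1$ for large $a$. For every table $p$, and hence for every parameter $p$,
\begin{equation}\label{eq:closed}
H_p(f_\delta(a))\cap a=f_\delta(a)\quad\text{for large }a.
\end{equation}
For otherwise there is $g<^*f_\delta$ such that $H_p(g(a))$ meets $[f_\delta(a),a)$ for unboundedly many $a$. By exactness $g<^*f_\varepsilon$ for some $\varepsilon<\delta$, contrary to the choice of the club.

By \eqref{eq:closed} and Lemma~\ref{l:cover}, the range of $f_\delta$ is generic at $\kappa$. Its witness may be taken to be a table. So a single table $p$ is a witness for all $\delta$ in a stationary set $S_1\subseteq S_0$. \emph{This $p$ is fixed until the end of Section~\ref{ssec:cof}.} Let $\alpha_a\le\kappa$ be the least ordinal in $H_p(a)\setminus a$. It lies in $H_p(\xi)$ for some $\xi<a$. So, after removing an initial segment of $S_1$, we see from \eqref{eq:closed} that for $\delta\in S_1$ and large $a$, the measure $U_p(f_\delta(a))$ is on $\alpha_a$.

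Define a \emph{thread} to be a function $c$, on an unbounded subset of $A$, such that $c(a)<a$, $c$ tends to $\kappa$, the range of $c$ is generic at $\kappa$, and for large $a$ the measure assigned to $c(a)$ is on $\alpha_a$. Let $o_c(a)$ be the Mitchell order of that measure. The function $o_c$ is well defined modulo bounded sets. For $\delta\in S_1$ the function $f_\delta$ is a thread, and we put $\gamma_\delta=o_{f_\delta}$.

\paragraph{The Orders Increase}

\begin{lem}\label{l:orders}
There are $\zeta<\lambda$, a stationary set $S\subseteq S_1\setminus(\zeta+1)$, and infinite sets $Y_a$ with $|Y_a|<a$, such that for every $\delta\in S$:
\begin{enumerate}[noitemsep,topsep=2pt]
\item[(i)] $\gamma_\delta(a)\in Y_a$ for large $a$;
\item[(ii)] if $c$ is a thread and $f_\zeta<^*c<^*f_\delta$, then $o_c<^*\gamma_\delta$.
\end{enumerate}
In particular, $\langle\gamma_\delta:\delta\in S\rangle$ is $<^*$-increasing.
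\end{lem}
\begin{proof}
We take $Y_a=H_p(f_\zeta(a))$. By Fodor's lemma it suffices to show, for each $\delta\in S_1$, that (i) and (ii) hold for all large $\zeta<\delta$. For (i) this follows from exactness, since $\gamma_\delta(a)\in H_p(f_\delta(a))$.

Suppose (ii) fails for all $\zeta<\delta$. Choose $\langle\zeta_i:i<\omega_1\rangle$ cofinal in $\delta$, and threads $c_i$ with $f_{\zeta_i}<^*c_i$. Shrinking their domains, we can arrange that $c_i<f_\delta$ and $o_{c_i}\ge\gamma_\delta$ everywhere. By Lemma~\ref{l:cover}, applied to the union of their ranges, the $c_i$ have a common witness. Apply Lemma~\ref{l:reflect} to this parameter, with $t_a=f_\delta(a)$ and $x_a=\{c_i(a):i<\omega_1,\ a\in\operatorname{dom}c_i\}$ for large $a$. We obtain $q$ and a function $\xi<^*f_\delta$ with the following property. For large $a$, if $\nu\in x_a$ is above $\xi(a)$ and is $q$-indiscernible with a measure on $\alpha_a$, then $o(U_q(\nu))<\gamma_\delta(a)$. By exactness $\xi<^*f_{\zeta_i}$ for some $i$. Then $o_{c_i}<^*\gamma_\delta$, a contradiction.
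\end{proof}

\paragraph{A Scale on Smaller Cardinals}
By Lemma~\ref{l:eub}, $\langle\gamma_\delta:\delta\in S\rangle$ has an exact upper bound $w$ such that
\[
\sigma(a)=\cf w(a)
\]
tends to $\kappa$. By exactness and Lemma~\ref{l:orders}(i), $Y_a\cap w(a)$ is cofinal in $w(a)$ for large $a$. So we may assume that $\aleph_2\le\sigma(a)\le|Y_a|<a$ for all $a\in A$. Let $A'$ be the range of $\sigma$.

Fix increasing, continuous, cofinal maps $\pi_a:\sigma(a)\to w(a)$. For $g\in\prod A'$ put $\hat g(a)=\pi_a(g(\sigma(a)))$. A subset of $A'$ is bounded if and only if its preimage under $\sigma$ is, so $g\mapsto\hat g$ preserves $<^*$ in both directions. Its range is cofinal in $\prod_a w(a)$, because the fibers of $\sigma$ are countable. Hence $A'$ is full.

Let $\vec f'$ be a scale on $A'$. For club many $\delta$, the set $S\cap\delta$ is unbounded in $\delta$, and the families $\{\widehat{f'_\varepsilon}:\varepsilon<\delta\}$ and $\{\gamma_\varepsilon:\varepsilon\in S\cap\delta\}$ are cofinally interleaved. Let $D$ be the set of points of cofinality $\kappa^+$ that are in this club and in the clubs of Lemma~\ref{l:eub} for $\vec f$ and $\vec f'$. For $\delta\in D$ let $u'_\delta\in\prod A'$ be an exact upper bound of $\vec f'\res\delta$, and put $v_\delta=\widehat{u'_\delta}$. Since each $\pi_a$ is continuous and the fibers of $\sigma$ are countable, $v_\delta$ is an exact upper bound of $\langle\gamma_\varepsilon:\varepsilon\in S\cap\delta\rangle$. For large $a$ we have
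\[
\aleph_2\le\cf v_\delta(a)=\cf u'_\delta(\sigma(a))\le|Y_a| .
\]

\subsection{Comparing Cofinalities}\label{ssec:cof}

Proposition~\ref{pr:step} now follows from the next lemma.

\begin{lem}\label{l:cof}
For all but boundedly many $\delta\in D$, we have $\cf f_\delta(a)\le\cf v_\delta(a)$ for large $a$.
\end{lem}

Here is the idea. If $\cf v_\delta(a)<\cf f_\delta(a)$, then we can collect indiscernibles whose orders are cofinal in $v_\delta(a)$, while keeping their supremum below $f_\delta(a)$. These suprema ought to form a thread that violates Lemma~\ref{l:orders}. The difficulty is that genericity at $\kappa$ says nothing about any single coordinate $a$. So we take $\omega_1$ counterexamples together, and use genericity at their limit, coordinate by coordinate.

\begin{proof}
Suppose the set $\Delta$ of counterexamples is unbounded in $\lambda$.

\smallskip\noindent\emph{Choosing the counterexamples.}
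There are only countably many singular $\mu$ of cofinality $\omega_1$ such that $\mu^+$ or $\mu^{++}$ is in $A$. Fix a cofinal $\omega_1$-sequence in each. Splitting $\Delta$ into $\aleph_1$ pieces and keeping an unbounded one, we may assume that
\begin{equation}\label{eq:thin}
\text{for each such $\mu$, the set $\{\cf v_\delta(a):\delta\in\Delta,\ a\in A\}\cap\mu$ is bounded in $\mu$.}
\end{equation}
Choose $\delta^*\in S$ which is a limit of $\Delta$, and write $s=f_{\delta^*}$. Taking $\delta^*$ large enough, and discarding a bounded part of $A$, we have for every $a\in A$:
\begin{itemize}[noitemsep,topsep=2pt]
\item $\cf s(a)=\omega_1$, $|s(a)|>\aleph_1$ and $f_\zeta(a)<s(a)$;
\item $s(a)$ is $p$-indiscernible, and $U_a=U_p(s(a))$ is a measure on $\alpha_a$;
\item either $|s(a)|\ge|Y_a|^{++}$ or $|s(a)|^+=a$.
\end{itemize}
Let $\langle l_i(a):i<\omega_1\rangle$ be increasing and cofinal in $s(a)$, with $l_0(a)>f_\zeta(a)$. For each $i$ use exactness to pick $\delta_i\in\Delta\cap\delta^*$ with $l_i<^*f_{\delta_i}$. Write $u_i=f_{\delta_i}$, and abbreviate $v_{\delta_i}$ to $v_i$. Let $E$ be the set of pairs $(i,a)\in\omega_1\times A$ such that
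\[
l_i(a)<u_i(a)<s(a),\qquad \aleph_2\le\cf v_i(a)\le|Y_a|,\qquad \cf v_i(a)<\cf u_i(a).
\]
For each $i$ there are unboundedly many $a$ with $(i,a)\in E$.

We can partition $E$ into countably many \emph{blocks} $P$ with the following property. There are $a_P\in A$ and a regular $\tau_P$, with $\aleph_2\le\tau_P<|s(a_P)|$, such that every $(i,a)\in P$ has $a=a_P$ and $\cf v_i(a)\le\tau_P$. To see this, fix $a$. The cardinals $\cf v_i(a)$, for $(i,a)\in E$, are regular and less than $|s(a)|$. If they have a countable cofinal subset, use its members as the $\tau_P$. Otherwise their supremum $\mu\le|Y_a|$ is singular of cofinality $\omega_1$. By \eqref{eq:thin}, $a>\mu^{++}$. Hence $|s(a)|\ge\mu^{++}$, and a single block with $\tau_P=\mu^+$ will do.

\smallskip\noindent\emph{Genuine sets.}
Call $Z\subseteq s(a)$ \emph{genuine} if
\begin{itemize}[noitemsep,topsep=2pt]
\item each $\nu\in Z$ is $p$-indiscernible, and $U_p(\nu)\mo U_a$ is a measure on $\alpha_a$; and
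\item $Z$ is generic at $s(a)$, with the assignment $\nu\mapsto U_p(\nu)\dn s(a)$.
\end{itemize}
For $\nu\in Z$ write $o_p(\nu)=o(U_p(\nu))$. Every $x\subseteq s(a)$ with $|x|<|s(a)|$ has a genuine subset that is \emph{maximal}, meaning that it contains every other genuine subset of $x$ modulo a set bounded in $s(a)$. Indeed, take the generic set $C$ of Lemma~\ref{l:cover}, and keep those $\nu\in C\cap x$ that satisfy the first condition and are assigned the measure $U_p(\nu)\dn s(a)$.

Say that a genuine $Z\subseteq s(a)$ \emph{fills} a pair $(i,a)\in E$ if
\[
\{o_p(\nu):\nu\in Z,\ l_i(a)<\nu<u_i(a)\}\cap v_i(a)\quad\text{is cofinal in }v_i(a).
\]
Changing $Z$ on a bounded subset of $s(a)$ affects this for only countably many $i$. Call $J\subseteq E$ \emph{wide} if for uncountably many $i$ there are unboundedly many $a$ with $(i,a)\in J$.

\begin{claim}\label{cl:one}
If $J$ is wide, then there are a block $P$ and a genuine $Z\subseteq s(a_P)$, with $|Z|\le\tau_P$, such that $Z$ fills uncountably many members of $J\cap P$.
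\end{claim}

For a block $P$ let $Q_P=\prod_{(i,a)\in J\cap P}v_i(a)$. Say that a genuine $y\subseteq s(a_P)$ \emph{beats} $g\in Q_P$ if for uncountably many $(i,a)\in J\cap P$ there is $\nu\in y$ with
\begin{equation}\label{eq:beat}
l_i(a)<\nu<u_i(a)\quad\text{and}\quad g(i,a)<o_p(\nu)<v_i(a).
\end{equation}
We first show that, for some $P$, every member of $Q_P$ is beaten by a set of size at most $\aleph_1$. If not, choose a counterexample for each block, and let $g$ be their union. By the exactness of $u_i$ and $v_i$ there is $\varepsilon_i\in S\cap\delta_i$ such that $l_i<^*f_{\varepsilon_i}$, and $g(i,a)<\gamma_{\varepsilon_i}(a)$ for large $a$ with $(i,a)\in J$. Apply Lemma~\ref{l:reflect} to the parameter $p$, with
\[
t_a=s(a),\qquad x_a=\{f_{\varepsilon_i}(a):i<\omega_1\}\cap s(a),
\]
to get $q$. Let $y_a$ be the set of $\nu\in x_a$ that are both $p$- and $q$-indiscernible, and for which $U_q(\nu)=U_p(\nu)\mo U_a$ is a measure on $\alpha_a$. For large $a$ the set $y_a$ is genuine, by Lemma~\ref{l:reflect}(iii).

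Fix $i$. As $p$ is a witness for $f_{\varepsilon_i}$, and $\gamma_{\varepsilon_i}<^*\gamma_{\delta^*}$, the point $\nu=f_{\varepsilon_i}(a)$ is in $y_a$ for large $a$. It satisfies \eqref{eq:beat} for large $a$ with $(i,a)\in J$. Since $J$ is wide, there are uncountably many $(i,a)\in J$ such that $y_a$ is genuine and contains a solution of \eqref{eq:beat}. Uncountably many of these pairs lie in one block $P$. Then $y_{a_P}$ beats $g\res P$, a contradiction.

Fix such a block $P$. By Lemma~\ref{l:product}, $Q_P$ has a cofinal subset $G$ of size at most $\tau_P$. For each $g\in G$ choose $y^g$, of size at most $\aleph_1$, that beats $g$. Let $Z$ be a maximal genuine subset of $\bigcup_{g\in G}y^g$. Choose $g\in G$ such that, at each $(i,a)\in J\cap P$ not filled by $Z$, no $\nu\in Z$ satisfies \eqref{eq:beat}. Since $y^g\setminus Z$ is bounded, $Z$ also beats $g$. So $Z$ fills uncountably many members of $J\cap P$. This proves Claim~\ref{cl:one}.

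\smallskip
A \emph{system} is a choice of a genuine set $Z_P\subseteq s(a_P)$ for each block $P$. It fills a pair in $P$ if $Z_P$ does.

\begin{claim}\label{cl:two}
There is a system whose set of filled pairs is wide.
\end{claim}

Suppose not. As $E$ is wide, every system leaves a wide set of pairs unfilled. We construct increasing continuous chains $\langle x_P^\beta:\beta<\omega_2\rangle$ of subsets of $s(a_P)$, of size at most $\tau_P$, starting from the empty set. At stage $\beta$, form a system by taking a maximal genuine subset of each $x^\beta_P$. Apply Claim~\ref{cl:one} to its set of unfilled pairs, obtaining $P$ and $Z$. Put $x_P^{\beta+1}=x_P^\beta\cup Z$, and leave the other sets unchanged.

At the end, let $Z_P$ be a maximal genuine subset of $\bigcup_\beta x_P^\beta$. This union has size at most $\tau_P$, because $\tau_P\ge\aleph_2$. Let $\Phi_\beta$ be the set of pairs filled by the system $(Z_P\cap x^\beta_P)_P$. The sets $\Phi_\beta$ increase with $\beta$ under true inclusion. Modulo bounded sets, $Z_P\cap x_P^\beta$ is the genuine set used at stage $\beta$, and $Z_P\cap x_P^{\beta+1}$ contains any set added to $x_P^\beta$ at that stage. So $\Phi_{\beta+1}\setminus\Phi_\beta$ is nonempty for every $\beta<\omega_2$. This is impossible, since $|E|\le\aleph_1$, and Claim~\ref{cl:two} is proved.

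\smallskip\noindent\emph{A thread whose orders are too large.}
Fix a system $(Z_P)_P$ as in Claim~\ref{cl:two}. For each filled pair $(i,a)\in P$ choose
\[
x_{i,a}\subseteq Z_P\cap(l_i(a),u_i(a)),
\]
of order type $\cf v_i(a)$, on which $o_p$ is increasing with values cofinal in $v_i(a)$. This is possible because an injective sequence of ordinals of regular length has an increasing subsequence of the same length. Let $t_{i,a}=\sup x_{i,a}$. Since $\cf v_i(a)<\cf u_i(a)$,
\begin{equation}\label{eq:below}
f_\zeta(a)<t_{i,a}<u_i(a).
\end{equation}

Apply Lemma~\ref{l:cover} at $\kappa$ to the set of all $t_{i,a}$, and let $r$ be the resulting witness. Each $Z_P$ is generic at $s(a_P)$, with measures on $s(a_P)$. So $H_r(\nu)\cap s(a_P)=\nu$ for large $\nu\in Z_P$. Also $\tau_P^+<s(a_P)$, because $\tau_P<|s(a_P)|$ and $\cf s(a_P)=\omega_1$. There are only countably many blocks, so there is $i_0<\omega_1$ such that every filled $(i,a)\in P$ with $i\ge i_0$ satisfies
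\[
t_{i,a}\notin H_r(t_{i,a})\qquad\text{and}\qquad |x_{i,a}|\le\tau_P<|t_{i,a}|.
\]
By the choice of $r$, these points $t_{i,a}$ form a set that is generic at $\kappa$. So Lemma~\ref{l:reflect} applies to them and the sets $x_{i,a}$. Let $q$ be the resulting extension of $p$.

For large $a$, the point $s(a)$ is $q$-indiscernible with measure $U_a$. By Lemma~\ref{l:lift}, applied to each $Z_P$, there is $i_1\ge i_0$ with the following property. For all those $a$, if $(i,a)$ is filled and $i\ge i_1$, then every $\nu\in x_{i,a}$ is $q$-indiscernible, with $U_q(\nu)=U_p(\nu)$.

Fix $i\ge i_1$ such that $(i,a)$ is filled for unboundedly many $a$, and for these $a$ put $c(a)=t_{i,a}$. For large $a$, the hull $H_q(c(a))=\bigcup_{\nu\in x_{i,a}}H_q(\nu)$ contains $\alpha_a$ and meets it in $c(a)$. So $U_q(c(a))$ is a measure on $\alpha_a$, and $c$ is a thread. By Lemma~\ref{l:reflect}(ii), for large $a$ we have $o_c(a)>o_p(\nu)$ for all $\nu$ in a final segment of $x_{i,a}$. Hence $o_c(a)\ge v_i(a)$ for large $a$.

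On the other hand, by \eqref{eq:below} and the exactness of $u_i$, there is $\varepsilon\in S\cap\delta_i$ with $f_\zeta<^*c<^*f_\varepsilon$. Lemma~\ref{l:orders}(ii) gives $o_c<^*\gamma_\varepsilon<^*v_i$. This contradiction proves the lemma.
\end{proof}

\subsection{The Descent}\label{ssec:descent}

Applying Proposition~\ref{pr:step} $\omega$ times is not enough, because the exceptional bounded sets may exhaust $\kappa$. We apply it $\omega_1$ times, to sets that are truly increasing.

\begin{proof}[Proof of the Main Theorem]
Define an increasing continuous chain of countable small sets $B^i$, for $i<\omega_1$. Let $B^0$ be full. Given $B^i$, let $A_i=(B^i)^\sharp$ be as in Lemma~\ref{l:full}. Take $A_i'$ and $\sigma_i$ from Proposition~\ref{pr:step}, and put $B^{i+1}=B^i\cup A_i'$. Let $B=\bigcup_iB^i$ and $A=B^\sharp$. By Lemma~\ref{l:full}, modulo bounded sets we have
\[
A\cap B^i=A_i\qquad\text{and}\qquad A_i'\subseteq A.
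\]

Let $\vec f$ be a scale of length $\lambda$ on $A$, extended by $0$ to $B$. It restricts to a scale on each $A_i$ and each $A_i'$. Choose $\delta$ of cofinality $\kappa^+$ that lies in the club of Lemma~\ref{l:eub} for $\vec f$, and in all $\aleph_1$ clubs given by Proposition~\ref{pr:step}. Let $u\in\prod A$ be an exact upper bound of $\vec f\res\delta$, so that $\cf u(a)$ tends to $\kappa$. Its restrictions are exact upper bounds for the restricted scales. So for each $i$ there is $\eta_i<\kappa$ such that for all $a\in A\cap B^i$ with $a\ge\eta_i$,
\[
\sigma_i(a)\in A\cap a\qquad\text{and}\qquad\cf u(a)\le\cf u(\sigma_i(a)).
\]

Since $\cf\kappa=\omega$, there is $\eta<\kappa$ with $\eta_i\le\eta$ for uncountably many $i$. Each $a\in A$ belongs to $B^i$ for one of these $i$. So for every $a\in A\setminus\eta$ there is $b\in A\cap a$ with $\cf u(a)\le\cf u(b)$. By induction on $a$, we get $\cf u(a)<\eta$ for all $a\in A$. But $\cf u(a)$ tends to $\kappa$.

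This contradiction shows that \textsc{SSH} holds. The statement about covering numbers follows from (P3).
\end{proof}

\section{The Possible Sizes of Generating Families}\label{sec:gen}

All spaces in this section are separable and metrizable. A family $\mathcal C$ of subsets of $M$ \emph{generates} its topology if for each non-closed $N\subseteq M$ there is $C\in\mathcal C$ such that $N\cap C$ is not closed in $C$. The space $M$ is \emph{locally small} if each point has a neighborhood of size less than $|M|$. For uncountable $\kappa\le\cc$ put
\[
\Spec(\kappa)=\{k(M):kc(M)=\kappa\}.
\]
Its size is the \emph{$k$-spread} at $\kappa$. We use these facts from \cite[\S3]{GG}.
\begin{enumerate}[noitemsep,topsep=2pt]
\item[(G1)] For uncountable $M$, $\seq(M)=\sup_{\mu<|M|}\cov(\mu)\cdot\bb$ if $M$ is locally small, and $\seq(M)=\cov(|M|)\cdot\bb$ otherwise. In the first case $\cf|M|=\omega$.
\item[(G2)] If $M$ is $\sigma$-compact then $k(M)\le\bb$ (van Douwen). For uncountable $\kappa$, $\Spec(\kappa)\subseteq[\kappa\cdot\bb,\cov(\kappa)\cdot\bb]$.
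\item[(G3)] $\Spec(\kappa)$ contains $\cov(\kappa)\cdot\bb$. If $\cf\kappa=\omega$, it also contains $\sup_{\mu<\kappa}\cov(\mu)\cdot\bb$.
\end{enumerate}
Recall too that c.c.c.\ forcing changes neither covering numbers nor the cofinality of a product of uncountable regular cardinals.

\subsection{Which Values Occur?}

\paragraph{Without Large Cardinals}
The Main Theorem, (P3) and (G1)--(G3) give a complete answer.

\begin{cor}\label{cor:values}
Suppose no inner model has a cardinal $\alpha$ with $o(\alpha)=\alpha^{++}$. Then for uncountable $M$,
\[
\seq(M)=\begin{cases}|M|^+\cdot\bb&\text{if $\cf|M|=\omega$ and $M$ is not locally small,}\\ |M|\cdot\bb&\text{otherwise.}\end{cases}
\]
For uncountable $\kappa\le\cc$, $\Spec(\kappa)$ is $\{\kappa\cdot\bb,\ \kappa^+\cdot\bb\}$ if $\cf\kappa=\omega$, and $\{\kappa\cdot\bb\}$ otherwise.
\end{cor}

\paragraph{Towers - Many Values}

\begin{thm}\label{th:towers}
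Let $\kappa$ be singular of countable cofinality. There is a c.c.c.\ extension in which $\bb=\aleph_1$, and $\Spec(\kappa)$ contains every regular $\theta$ with $\kappa<\theta<\pp(\kappa)$. It also contains $\pp(\kappa)$, if this is a successor cardinal. Here $\pp(\kappa)$ is computed in the ground model.
\end{thm}
\begin{proof}
For regular uncountable $\tau<\kappa$, let $\mathbb Q_\tau$ be Hechler's forcing for adding a tower of length $\tau$ \cite{Hechler}. A condition is a triple $(n,F,\langle w_\xi:\xi\in F\rangle)$, with $F\subseteq\tau$ finite and $w_\xi\subseteq n<\omega$. An extension $(n',F',w')$ has $n'\ge n$, $F'\supseteq F$, $w'_\xi\cap n=w_\xi$ for $\xi\in F$, and $w'_\xi\setminus n\subseteq w'_\eta$ for $\xi<\eta$ in $F$. Force with the finite support product of all the $\mathbb Q_\tau$ and the poset adding $\aleph_1$ Cohen reals. This is c.c.c.\ by the $\Delta$-system lemma, and the Cohen reals make $\bb=\aleph_1$.

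Fix $\tau$. The generic sets $\langle a_\xi:\xi<\tau\rangle$ are strictly increasing under almost inclusion. In the Cantor space $\mathcal P(\omega)$ put
\[
T_{\tau,\xi}=\{x:x\setminus a_\xi\text{ is finite}\},\qquad T_\tau=\bigcup_{\xi<\tau}T_{\tau,\xi}.
\]
Each $T_{\tau,\xi}$ is a $\sigma$-compact proper subset of $T_\tau$.

We claim that every compact $C\subseteq T_\tau$ lies in some $T_{\tau,\xi}$. Choose $\xi$ such that $C$ is coded in the model $V'$ generated by the other factors and the coordinates $\le\xi$ of $\mathbb Q_\tau$. If $C\not\subseteq T_{\tau,\xi}$ then, by absoluteness, there is $x\in C\cap V'$ with $x\setminus a_\xi$ infinite. Let $\eta>\xi$, and take a condition $(n,F,w)$ in the quotient forcing with $\xi,\eta\in F$. Pick $m\ge n$ in $x\setminus a_\xi$. Extend the condition to length $m+1$, following the generic at coordinates $\le\xi$, and copying $a_\xi\cap[n,m]$ at the others. This forces $m\notin a_\eta$. By density $x\setminus a_\eta$ is infinite for every $\eta$. So $x\notin T_\tau$, a contradiction.

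Let $\theta$ be as in the statement. By (P1) and (P4) there are uncountable regular $\tau_n<\kappa$, with supremum $\kappa$, such that $\prod_n\tau_n$ has cofinality $\theta$. Put $L_n=\prod_{j\le n}T_{\tau_j}$, and let
\[
M=\{\infty\}\cup\bigoplus_nL_n,
\]
where a basic neighborhood of $\infty$ consists of $\infty$ and all but finitely many of the $L_n$. By the claim, $kc(L_n)=\max_{j\le n}\tau_j$, so $kc(M)=\kappa$. For $g\in\prod_n\tau_n$ let
\[
M_g=\{\infty\}\cup\bigoplus_n\prod_{j\le n}T_{\tau_j,g(j)} .
\]
Each $M_g$ is $\sigma$-compact, and each compact $C\subseteq M$ lies in $M_{g_C}$ for some $g_C$. Take a generating family of at most $\bb$ compact sets for $M_g$, for each $g$ in a cofinal set of size $\theta$. Together these generate $M$, since every convergent sequence lies in one of these $M_g$. So $k(M)\le\theta$.

Conversely, let $\mathcal C$ be a generating family of compact sets, and let $g\in\prod_n\tau_n$. Choose $y_j\in T_{\tau_j}\setminus T_{\tau_j,g(j)}$. The points $(y_0,\dots,y_n)\in L_n$ converge to $\infty$, so some $C\in\mathcal C$ contains infinitely many of them. Then $g_C(j)>g(j)$ for every $j$. Thus $\{g_C:C\in\mathcal C\}$ is cofinal, and $k(M)\ge\theta$.
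\end{proof}

Starting from a strong cardinal $\kappa$, the forcing of Gitik and Magidor \cite{GitikMagidor} gives $\kappa$ countable cofinality and makes $\pp(\kappa)$ as large as desired, without collapsing cardinals.

\begin{cor}
Relative to a strong cardinal, it is consistent that the $k$-spread at some $\kappa<\cc$ is uncountable. Indeed, it can be made larger than any cardinal given in advance.
\end{cor}

\paragraph{Cohen Reals - A Missing Value}

\begin{thm}\label{th:cohen}
Add at least $\aleph_\omega$ Cohen reals to a model of \textsc{CH}. In the extension $\bb=\aleph_1$ and $\Spec(\aleph_\omega)=\{\aleph_\omega,\cov(\aleph_\omega)\}$.
\end{thm}
\begin{proof}
Work in the extension $V[G]$, and regard spaces as subsets of the Hilbert cube. We first show that if $n\ge2$ and $kc(N)\ge\aleph_n$, then some $Y\subseteq N$ of size $\aleph_n$ meets every compact subset of $N$ in a countable set.

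By recursion on $\xi<\omega_n$ choose sets of coordinates $R_\xi,I_\xi\in V$ and points $x_\xi\in N$. Let $R_\xi$ have size $\aleph_{n-1}$ and contain all earlier $R_\eta$ and $I_\eta$. The model $V[G\res R_\xi]$ has only $\aleph_{n-1}$ reals, so we can pick $x_\xi$ outside every compact subset of $N$ coded there. Let $I_\xi$ be countable, with $x_\xi\in V[G\res I_\xi]$. By Fodor's lemma on the points of cofinality $\omega_1$, there are $R=R_{\xi_0}$ and a stationary $T\subseteq\omega_n\setminus\xi_0$ such that the sets $I_\xi\setminus R$, for $\xi\in T$, are pairwise disjoint. Let $Y=\{x_\xi:\xi\in T\}$.

Suppose a compact $C\subseteq N$ contains uncountably many points of $Y$. It is coded in $V[G\res I]$ for some countable $I\in V$. Choose $\xi\in T$ with $x_\xi\in C$ and $(I_\xi\setminus R)\cap I=\emptyset$. Let $\dot x\in V[G\res R]$ be a name for $x_\xi$ in the Cohen forcing on $I_\xi\setminus R$. Some condition $c$ in the generic forces $\dot x\in C$ over $V[G\res(R\cup I)]$. Let $L$ be the complement of the union of all basic open sets that $c$ forces $\dot x$ to avoid. Then $L$ is compact and coded in $V[G\res R]$, and $x_\xi\in L\subseteq C\subseteq N$. This contradicts the choice of $x_\xi$.

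Now let $kc(M)=\aleph_\omega$. Suppose first that every point has a closed neighborhood $N$ with $kc(N)<\aleph_\omega$. Then $k(N)<\aleph_\omega$ by (G2). The interiors of countably many such $N$ cover $M$, so $k(M)=\aleph_\omega$.

Otherwise there is a point $z$ all of whose closed neighborhoods have compact covering number $\aleph_\omega$. For $n\ge2$ choose $Y_n\subseteq M\setminus\{z\}$, of size $\aleph_n$ and within distance $1/n$ of $z$, that meets each compact subset of $M$ in a countable set. We use Brian's device of coding finite sets (see \cite[\S2.3]{GG}). Fix bijections $\varphi_n:Y_n\to[\omega_n]^{<\omega}$. For compact $C\subseteq M$ the set
\[
D_C=\bigcup\{\varphi_n(y):n\ge2,\ y\in C\cap Y_n\}
\]
is countable. Given $\{d_j:j<\omega\}\subseteq\aleph_\omega$, let $y_n\in Y_n$ satisfy $\varphi_n(y_n)=\{d_0,\dots,d_n\}\cap\omega_n$. Then $y_n\to z$. So any generating family of compact sets has a member $C$ containing infinitely many $y_n$, and then $D_C$ contains every $d_j$. Thus $k(M)\ge\cov(\aleph_\omega)$, and equality holds by (G2). Both values occur, by (G3).
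\end{proof}

\subsection{The Equiconsistency}

\begin{thm}
The following are equiconsistent over \textsc{ZFC}.
\begin{enumerate}[noitemsep,topsep=2pt]
\item[(i)] There is a cardinal $\alpha$ with $o(\alpha)=\alpha^{++}$.
\item[(ii)] Shelah's Strong Hypothesis fails.
\item[(iii)] $\cov(\aleph_\omega)>\aleph_{\omega+1}$.
\item[(iv)] There is an uncountable separable metrizable $M$ with $\seq(M)>|M|^+\cdot\bb$.
\item[(v)] The $k$-spread at some uncountable $\kappa\le\cc$ is at least three.
\item[(vi)] For some uncountable $\kappa\le\cc$, a cardinal in $[\kappa\cdot\bb,\cov(\kappa)\cdot\bb]$ is missing from $\Spec(\kappa)$.
\end{enumerate}
\end{thm}
\begin{proof}
By the Main Theorem and Corollary~\ref{cor:values}, each of (ii)--(vi) implies that (i) holds in an inner model.

From (i), Gitik \cite{GitikNeg} obtains a model with \textsc{GCH} below $\aleph_\omega$ and $2^{\aleph_\omega}=\aleph_{\omega+2}$. In it $\pp(\aleph_\omega)=\cov(\aleph_\omega)=\aleph_{\omega+2}$, so (ii) and (iii) hold. In the extension of this model given by Theorem~\ref{th:towers}, we have $\Spec(\aleph_\omega)=\{\aleph_\omega,\aleph_{\omega+1},\aleph_{\omega+2}\}$, using (G3) for the first value. This gives (v). In the extension given by Theorem~\ref{th:cohen}, we have $\Spec(\aleph_\omega)=\{\aleph_\omega,\aleph_{\omega+2}\}$, which gives (vi). In either extension, a set of $\aleph_\omega$ reals that is not locally small witnesses (iv), by (G1).
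\end{proof}

\end{document}
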